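\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage{hyperref}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\mcC{{\mathcal C}}
\def\mcE{{\mathcal E}}
\def\mcI{{\mathcal I}}
\def\mcM{{\mathcal M}}
\def\mcO{{\mathcal O}}
\def\mcP{{\mathcal P}}
\def\mcR{{\mathcal R}}
\def\mcS{{\mathcal S}}
\def\mcX{{\mathcal X}}
\def\id{{\mathrm{id}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator*{\hocolim}{hocolim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

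\title{Derived cobordism with prescribed singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spivak proved that derived cobordism agrees with classical cobordism. We refine this to a theorem about moduli spaces, and we determine exactly which singularities the theorem needs. Let $\mcS$ be any nonempty open class of singularities of derived manifolds. The space of compact derived submanifolds of a manifold $N$ with singularities in $\mcS$ has a Pontrjagin--Thom map to a space of sections of a bundle of Thom spaces. We show that this map is a weak equivalence if and only if $\mcS$ contains every Morse singularity. No stabilization is required, and $N$ may be closed.

The same condition decides whether Spivak's isomorphism holds for derived manifolds with singularities in $\mcS$. For every $k\geq 1$, we identify the moduli space of compact derived manifolds of obstruction rank at most $k$ with the infinite loop space of an explicit Thom spectrum.
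\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The classical Pontrjagin--Thom construction recovers a manifold from a map to a Thom space only after the map has been made transverse to the zero section. Spivak's derived manifolds \cite{Sp} remove this step, because every smooth section of a vector bundle has a derived zeroset. His main theorem \cite[Theorems 1.8 and 2.6]{Sp} says that the map $\Omega(T)\to\Omega^{der}(T)$ from cobordism to derived cobordism is an isomorphism for every manifold $T$, and that $[A]\smile[B]=[A\cap B]$ for arbitrary compact submanifolds $A$ and $B$.

Derived cobordism classes are the path components of a moduli space, and in this moduli space every singularity is allowed. One often knows much more about the singularities that occur. For instance, the obstruction space of $A\cap B\subset N$ at $x$ is $T_xN/(T_xA+T_xB)$, and its dimension may be bounded in advance. This paper asks for which singularities the Pontrjagin--Thom construction describes the whole homotopy type of the moduli space.

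Surfaces show that the answer depends on the singularities. If we allow none, the moduli space is the disjoint union of the spaces $B\mathrm{Diff}(\Sigma)$. It is not a loop space, since its monoid of components is not a group. Now allow the isolated point $x^2+y^2+z^2=0$ and the cone $x^2+y^2-z^2=0$. We will see that the moduli space becomes the infinite loop space of a Thom spectrum, and that this remains so whichever further singularities we add. If either of these two is left out, the Pontrjagin--Thom map fails to be an equivalence, however many others are allowed.

\begin{notation}
Manifolds are smooth, Hausdorff and second countable, and have no boundary unless we say so. Derived manifolds are those of \cite{Sp}, so they are quasi-smooth. We regard them as objects of an $\infty$-category, and write $X$ for the space underlying $\mcX$. The derived zeroset of a section $s$ is $Z(s)$. The \emph{obstruction rank} of $Z(s)$ at $x$ is the dimension of the cokernel of $ds_x$. A map is \emph{$c$-connected} if it is bijective on $\pi_i$ for $i<c$ and surjective on $\pi_c$, at all basepoints.
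\end{notation}

\subsection{Results}

\begin{definition}\label{def:class}
A \emph{class of singularities of dimension $d$} is a collection $\mcS$ of germs $(\mcX,x)$ of derived manifolds of virtual dimension $d$, closed under equivalence. It is \emph{open} if the following holds. Whenever $p\colon\mcX\to P$ is a morphism to a manifold and $\mcX$ has virtual dimension $d+\dim P$, the points $x$ at which the fiber $\mcX_{p(x)}$ has its germ in $\mcS$ form an open set.

For $d\geq0$ and $0\leq j\leq d+1$, the \emph{Morse singularity} $Q_j$ is the germ at the origin of
\[Z(-x_1^2-\cdots-x_j^2+x_{j+1}^2+\cdots+x_{d+1}^2).\]
Thus $Q_j\simeq Q_{d+1-j}$. We call $\mcS$ \emph{Morse-complete} if $d<0$ or if $\mcS$ contains every $Q_j$.
\end{definition}

The class of all germs is open, as is the class $\mcS_k$ of germs of obstruction rank at most $k$. The class $\mcS_0$ consists of the smooth germs. We impose no algebraicity or finite determinacy condition on $\mcS$.

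Let $N$ be an $n$-manifold and $\xi\to G$ a smooth vector bundle of rank $m=n-d$. Write $\mcE_\mcS(N,\xi)$ for the moduli space of compact derived submanifolds of $N$ with singularities in $\mcS$, equipped with a bundle map from the normal bundle to $\xi$. Let $J_\mcS(n,\xi)\to G$ be the bundle of $\infty$-jets $(\RR^n,0)\to(\xi_g,0)$ whose zeroset has its germ in $\mcS$. Let $M_\mcS(n,\xi)$ be the Thom space of the pullback of $\xi$ to $J_\mcS(n,\xi)$. These Thom spaces form a bundle over $N$, and $\Gamma_\mcS(N,\xi)$ denotes its space of compactly supported sections. For example, $\Gamma_\mcS(\RR^n,\xi)\simeq\Omega^nM_\mcS(n,\xi)$. Precise definitions are in Section \ref{sec:moduli}.

\begin{theorem}\label{thm:main}
Let $N$ be a nonempty manifold of dimension $n\geq1$, and $\xi$ a vector bundle of rank $m\geq1$ over a nonempty manifold. Let $\mcS$ be a nonempty open class of singularities of dimension $d=n-m$. The following are equivalent.
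\begin{enumerate}
\item The Pontrjagin--Thom map $\mcE_\mcS(N,\xi)\to\Gamma_\mcS(N,\xi)$ is a weak equivalence.
\item The Pontrjagin--Thom map is $1$-connected.
\item The class $\mcS$ is Morse-complete.
\end{enumerate}
\end{theorem}

We omit $\mcS$ from the notation when it is the class of all germs. In that case the cup product formula holds for spaces, before any stabilization.

\begin{corollary}\label{cor:cup}
There are weak equivalences $\mcE(N,\xi)\simeq\Map_c(N,\Th\xi)$. Under them, the derived intersection $\mcE(N,\xi)\times\mcE(N,\xi')\to\mcE(N,\xi\times\xi')$ is homotopic to the pointwise smash product.
\end{corollary}

Now let $\mcM_\mcS(T)$ be the moduli space of compact derived manifolds with singularities in $\mcS$ and a map to a manifold $T$. The set $\Omega_d^\mcS(T)=\pi_0\mcM_\mcS(T)$ is derived cobordism in which every level of a cobordism has its singularities in $\mcS$. For the universal bundles $\xi$, the spaces $M_\mcS(n,\xi)$ form a spectrum $M\mcS$. It is $\Sigma^{-d}MO$ for the class of all germs, and the Madsen--Tillmann spectrum $MTO(d)$ for $\mcS_0$.

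\begin{theorem}\label{thm:stable}
Let $\mcS$ be a nonempty open class of dimension $d$.
\begin{enumerate}
\item For $T$ nonempty, the map $\mcM_\mcS(T)\to\Omega^\infty(M\mcS\wedge T_+)$ is a weak equivalence if and only if $\mcS$ is Morse-complete.
\item The map $\Omega^\mcS_d(T)\to\Omega_d^{der}(T)$ is bijective for all manifolds $T$ if and only if $\mcS$ is Morse-complete.
\item Let $k\geq\max(1,-d)$ and $T\neq\emptyset$. Then (1) applies to $\mcS_k$. The map
\[\mcM_{\mcS_k}(T)\to\mcM(T)\simeq\Omega^{\infty+d}(MO\wedge T_+)\]
is $k(d+k+2)$-connected, and this number is best possible.
\end{enumerate}
\end{theorem}

Spivak's isomorphism is the effect of (1) on $\pi_0$, for the class of all germs. His cup product formula is the stable form of Corollary \ref{cor:cup} on $\pi_0$.

\begin{remark}
When $\mcS$ is not Morse-complete we show that the Pontrjagin--Thom map fails, but we do not determine the homotopy type of the moduli space. For $\mcS_0$ that would mean determining every $B\mathrm{Diff}(M)$.
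\end{remark}

\subsection{Structure of the paper}

Section \ref{sec:moduli} defines the objects above and states the technical results which translate them into spaces of smooth maps. Section \ref{sec:main} proves the theorems from these results. The implication (3)$\Rightarrow$(1) of Theorem \ref{thm:main} uses an $h$-principle of Kupers \cite{Ku}, and the converse uses handle decompositions. The technical results are proved in Section \ref{sec:proofs}. In Section \ref{sec:related} we compare our results with earlier work.

\section{Moduli spaces and the Pontrjagin--Thom map}\label{sec:moduli}

\subsection{Sheaves}

A \emph{sheaf} is an $\infty$-sheaf of spaces on the site of manifolds. The classifying space $BF$ of a sheaf $F$ is the realization of the values of $F$ on the extended simplices. Two elements of $F(P)$ are \emph{concordant} if they are the restrictions to $P\times0$ and $P\times1$ of an element of $F(P\times\RR)$.

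We use two results of Berwick-Evans, Boavida de Brito and Pavlov \cite[Section 1]{BBP}. Concordance classes in $F(P)$ correspond naturally to homotopy classes of maps $P\to BF$. Also, $BF$ is the homotopy colimit of $F$ over the category of Euclidean spaces. Homotopical terms applied to a sheaf always refer to its classifying space.

\subsection{Derived submanifolds}

We need the following facts from \cite{Sp}.
\begin{itemize}
\item[(D1)] Fiber products over manifolds exist, and $\Map(\mcX,\RR)\simeq\mcO_\mcX(X)$ (Theorems 8.15 and 8.11).
\item[(D2)] As a sheaf of modules over the ambient smooth functions, the structure sheaf of $Z(f_1,\dots,f_m)$ is the Koszul complex of $f_1,\dots,f_m$ (Corollary 8.6, with Hadamard's lemma).
\item[(D3)] Every compact derived manifold imbeds in a Euclidean space (Proposition 3.3).
\end{itemize}
Here an \emph{imbedding of codimension $m$} is a morphism $\mcX\to M$ which, locally on the manifold $M$, is the inclusion of the zeroset of $m$ functions. Its image is closed. A continuous map from $X$ to a manifold is \emph{smooth} if it locally underlies a morphism from $\mcX$. Equivalently, it locally extends to a smooth map on $M$.

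Given an imbedding, let $\mcO$ be the restriction of the sheaf $C^\infty_M$ to $X$. Let $\mcI$ be the homotopy fiber of $\mcO\to\mcO_\mcX$. Where $\mcX=Z(f_1,\dots,f_m)$, (D2) shows that $\pi_0\mcI$ has generators $e_1,\dots,e_m$ and relations $f_ie_j=f_je_i$. Tensoring $\pi_0\mcI$ with the smooth functions on $X$ therefore gives a locally free module of rank $m$. Its dual is the \emph{normal bundle} $\nu$, and it is compatible with pullback.

A \emph{$\xi$-structure} is a smooth map $g\colon X\to G$ with a smooth isomorphism $\nu\cong g^*\xi$. A smooth map $f$ from an open set of $M$ to the total space of $\xi$ consists of a map $g$ to $G$ and a section $s$ of $g^*\xi$. We put $Z(f)=Z(s)$. It has a canonical $\xi$-structure.

\begin{definition}
The value of the sheaf $\mcE_\mcS(N,\xi)$ on $P$ is the $\infty$-groupoid of imbeddings $\mcX\to P\times N$ of codimension $m$ with a $\xi$-structure, such that $X\to P$ is proper and all germs of all fibers $\mcX_p$ lie in $\mcS$.

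The value of $\mcM_\mcS(T)$ on $P$ is the $\infty$-groupoid of proper morphisms $\mcX\to P$ of relative virtual dimension $d$, with the same condition on fibers, together with a smooth map $X\to T$.
\end{definition}

These are sheaves because derived manifolds glue along open sets. For the class of all germs, $\pi_0\mcM(T)$ is Spivak's group $\Omega^{der}_d(T)$. Indeed, a concordance can be reparametrized to be collared, and a continuous map to $T$ can be smoothed.

\subsection{Presentations}

From now on $\mcS$ is open.

\begin{lemma}\label{lem:jets}
For a germ $f\colon(\RR^n,0)\to(\RR^m,0)$, the condition $(Z(f),0)\in\mcS$ depends only on the $\infty$-jet of $f$. It defines an open set of $\infty$-jets.
\end{lemma}

Call an $\infty$-jet of a map $f\colon N\to\xi$ at $x$ \emph{admissible} if $f(x)$ is off the zero section, or if $f(x)$ is on it and $(Z(f),x)\in\mcS$. The admissible jets form an open set $A\subset J^\infty(N,\xi)$. Let $A^0\subset A$ be the closed subset of jets with value on the zero section.

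\begin{definition}
A \emph{formal presentation} over $P$ is an open set $U\subset P\times N$ with a continuous map $U\to A$ over $N$, such that the preimage of $A^0$ is proper over $P$. This preimage is the \emph{zero locus}. A \emph{presentation} is a smooth map $f\colon U\to\xi$ whose $\infty$-jets in the $N$-direction form a formal presentation. We write $\Gamma_\mcS(N,\xi)$ and $\mcP_\mcS(N,\xi)$ for the sheaves of formal presentations and of presentations.
\end{definition}

Shrinking $U$ to a smaller neighborhood $U'$ of the zero locus is a concordance, with domain $(U'\times\RR)\cup(U\times(-\infty,\frac12))$. In particular, any formal presentation with empty zero locus is concordant to the one with $U=\emptyset$, which is our basepoint.

To describe $\Gamma_\mcS$, take $N=\RR^n$ and let $A_0^0\subset A_0$ be the fibers of $A^0\subset A$ over the origin. Put $\TT_\mcS(n,\xi)=A_0\cup\{\infty\}$. A subset is open if its intersection with $A_0$ is open and, in case it contains $\infty$, it also contains $A_0\setminus A_0^0$. A continuous map to $\TT_\mcS(n,\xi)$ is then a map to $A_0$, defined on an open set, with closed zero locus.

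Thus formal presentations are the sections with compact zero locus of a bundle over $N$ with fiber $\TT_\mcS(n,\xi)$. For $N=\RR^n$ they are exactly the based maps $S^n\to\TT_\mcS(n,\xi)$. In general, shrinking domains shows that we obtain a weakly equivalent space by requiring sections to equal $\infty$ outside a compact set. The next lemma matches this with the description in the introduction.

\begin{lemma}\label{lem:thom}
Send $h\in J_\mcS(n,\xi)$ over $g$, together with $v\in\xi_g$, to the jet of $v+h$. The resulting map $M_\mcS(n,\xi)\to\TT_\mcS(n,\xi)$ is a weak equivalence.
\end{lemma}

We will also need a model for the Thom space which is a manifold.

\begin{lemma}\label{lem:model}
There are a manifold $Y$, a proper open subset $V\subset Y$, and a smooth vector bundle projection $\pi\colon V\to\xi$, such that $Y_0=\pi^{-1}(G)$ is closed in $Y$ and $Y\setminus Y_0$ is contractible.
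\end{lemma}

Fix $y_0\in Y\setminus V$. Let $\mcR\subset J^\infty(N,Y)$ be the open set of jets which have value outside $Y_0$, or which become admissible after composing with $\pi$. Let $\mcC_\mcS$ be the sheaf of smooth families of maps $N\to Y$ with jets in $\mcR$. Let $\Gamma^Y_\mcS$ be the sheaf of continuous families of sections of $\mcR$. In both cases we require agreement with the constant map $y_0$ outside a set which is proper over the parameter manifold. Restricting to the preimage of $V$ and composing with $\pi$ gives a commutative diagram
\begin{equation}\label{dia:main}
\begin{CD}
\mcC_\mcS @>>> \mcP_\mcS @>{Z}>> \mcE_\mcS\\
@V{j^\infty}VV @VV{j^\infty}V\\
\Gamma^Y_\mcS @>>> \Gamma_\mcS.
\end{CD}
\end{equation}

\begin{proposition}\label{prop:compare}
For every open class $\mcS$, the three horizontal maps in \eqref{dia:main} are weak equivalences.
\end{proposition}

The \emph{Pontrjagin--Thom map} is the zigzag $\mcE_\mcS\xleftarrow{\simeq}\mcP_\mcS\to\Gamma_\mcS$. It involves no choices. By the proposition, we may study it through the jet map $\mcC_\mcS\to\Gamma^Y_\mcS$.

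Finally, let $\gamma_m$ be the tautological bundle over $\Gr_m(\RR^{2m})$. Let $\xi_n$ be the pullback of $\gamma_{n-d}$ to $\Gr_{n-d}(\RR^{2n-2d})\times T$. The bundle maps $\xi_n\oplus\RR\to\xi_{n+1}$ and the operation $f\mapsto f\times\id_\RR$ give stabilization maps for $\mcE_\mcS$, $\mcP_\mcS$ and $\Gamma_\mcS$, compatible with $Z$ and $j^\infty$. They also make the spaces $M_\mcS(n,\gamma_{n-d})$ into the spectrum $M\mcS$.

\begin{proposition}\label{prop:forget}
For every open class $\mcS$, the forgetful map
\[\hocolim_n\mcE_\mcS(\RR^n,\xi_n)\to\mcM_\mcS(T)\]
is a weak equivalence.
\end{proposition}

The map in Theorem \ref{thm:stable}(1) is thus the homotopy colimit of the Pontrjagin--Thom maps for $(\RR^n,\xi_n)$. Other sequences of bundles give the oriented, complex and framed versions, to which Theorem \ref{thm:main} applies equally.

\section{Main results}\label{sec:main}

Let $\mcS$ be nonempty and open. A $2$-jet of a map $N\to Y$ with value in $Y_0$ has a linear part $T_xN\to\nu$, where $\nu$ is now the normal space of $Y_0$. Write $K$ and $C$ for its kernel and cokernel. The quadratic part induces a Hessian $\mathrm{Sym}^2K\to C$. Call the jet \emph{Morse} if $d\geq0$, $\dim C=1$, and the Hessian is nondegenerate. By the implicit function theorem and the Morse lemma, a Morse jet with Hessian of index $j$ has zeroset $Q_j$.

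All germs whose linear part has maximal rank have equivalent zerosets. This zeroset lies in $\mcS$, since any germ can be perturbed to have a linear part of maximal rank. In particular $\mcS_0\subset\mcS$.

Let $D\subset J^2(N,Y)$ be the closed set of jets with value in $Y_0$ which are neither Morse nor of maximal rank. The jets with value in $Y_0$ and $\dim C=c$ form a submanifold of codimension $m+c(d+c)$. For $d\geq0$ this is $n+1$ when $c=1$, and at least $n+d+4$ when $c\geq2$. For $d<0$ it is at least $n+3$ unless the rank is maximal. Hence
\begin{equation}\label{eqn:codim}
\text{$D$ is a finite union of submanifolds of codimension at least $n+2$.}
\end{equation}

\subsection{Morse singularities suffice}

Let $\mcR'\subset J^r(\RR^n,Y)$ be open and invariant under local diffeomorphisms of $\RR^n$. A map from an $n$-manifold to $Y$ is a \emph{solution} if its $r$-jets lie in $\mcR'$. Solutions form a microflexible invariant sheaf.

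Consider the following category, a priori without identities. Its objects are germs of solutions along $S^{n-1}\times0\subset S^{n-1}\times\RR$. Its morphisms are the path components of the spaces of solutions on $S^{n-1}\times[0,1]$ with given germs at the ends. Composition is concatenation. The following is a special case of \cite[Theorem A(ii)]{Ku}.

\begin{theorem}[Kupers]\label{thm:kupers}
Suppose that
\begin{itemize}
\item[(H)] this category is a groupoid, and
\item[(W)] each of its components contains a solution on $S^{n-1}\times[0,1]$ such that all maps given by concatenation with it are weak equivalences.
\end{itemize}
Let $N_0$ be a compact $n$-manifold with boundary, and $b$ a germ of a solution near $\partial N_0$. Then the $r$-jet map, from solutions on $N_0$ extending $b$ to sections of $\mcR'$ extending $j^rb$, is a weak equivalence.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}, (3)$\Rightarrow$(1)]
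For $r\geq2$, let $\mcR^r$ be the interior of the set of $r$-jets all of whose prolongations lie in $\mcR$. It is open and invariant. Since $\mcS$ is Morse-complete, $\mcR^r$ contains every jet whose $2$-jet is outside $D$.

The preimages of the $\mcR^r$ in $J^\infty$ form an increasing open cover of $\mcR$, and each is a bundle of affine spaces over $\mcR^r$. A compact family in $\mcC_\mcS$ or $\Gamma^Y_\mcS$ lies in one of these preimages, and is supported in the interior of a compact $N_0\subset N$. So it suffices to verify (H) and (W) for $\mcR^r$ and to take $b=y_0$.

Fix germs of solutions at the two ends of $S^{n-1}\times[0,1]$. A continuous map with the same boundary values is homotopic, relative to the boundary, to a smooth map with these germs. Likewise a homotopy relative to the boundary between two solutions can be made smooth and stationary near the boundary.

Such a map or homotopy has a domain of dimension at most $n+1$. It already consists of solutions near the boundary of that domain. By \eqref{eqn:codim} and the jet transversality theorem, a small perturbation supported away from the boundary makes it avoid $D$ outside this neighborhood. It then consists of solutions everywhere.

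Therefore morphisms correspond bijectively to homotopy classes of paths in $\Map(S^{n-1},Y)$ between the maps underlying the two germs. This correspondence respects concatenation, which proves (H).

Each path component of $\Map(S^{n-1},Y)$ contains a smooth map $\beta$ transverse to $Y_0$. The cylinder $(x,t)\mapsto\beta(x)$ is also transverse to $Y_0$, so it is a solution. Given a solution with this germ at one end, extend it by a piece of the cylinder of length $s$, and reparametrize by a diffeomorphism which is a translation near both ends. As $s$ runs from $0$ to $1$, we obtain a homotopy from the identity to concatenation with the cylinder, followed by a reparametrization. This proves (W).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cup}]
For the class of all germs, taking the value of a jet is a fiberwise homotopy equivalence $A\to N\times\xi$ which respects zero loci. Hence $\Gamma(N,\xi)\simeq\Map_c(N,\Th\xi)$. Given presentations $f$ and $f'$, the pair $(f,f')$ on the intersection of their domains is a presentation with zeroset $Z(f)\times_NZ(f')$. Its values are the smash products of the values of $f$ and $f'$.
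\end{proof}

\subsection{Every Morse singularity is necessary}

The implication (1)$\Rightarrow$(2) is trivial. For (2)$\Rightarrow$(3) we first construct a geometric constraint on paths in $\mcC_\mcS$, and then a supply of formal paths which ignore it. Assume $d\geq0$.

\begin{lemma}\label{lem:generic}
Let $f_0,f_1\in\mcC_\mcS$ be transverse to $Y_0$, with zerosets $M_0,M_1$. A path from $f_0$ to $f_1$ in $\mcC_\mcS$ can be perturbed so that its total zeroset $L\subset[0,1]\times N$ is a smooth cobordism from $M_0$ to $M_1$, on which $t\in[0,1]$ is a Morse function. If $t$ has a critical point of index $j$, then $Q_j\in\mcS$.
\end{lemma}

\begin{proof}
Perturb the path $F\colon[0,1]\times N\to Y$ so that it is transverse to $Y_0$ and its $2$-jets in the $N$-direction avoid $D$. This is possible by \eqref{eqn:codim}. A small perturbation stays in $\mcC_\mcS$ because $\mcR$ is open. The critical points of $t|_L$ are the points where $F_t$ is not transverse to $Y_0$. There $F_t$ has a Morse jet, whose Hessian is a nonzero multiple of the Hessian of $t|_L$.
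\end{proof}

Fix a chart $\RR^{d+1}\times\RR^{m-1}\subset N$ and an identification of one fiber of $\xi$ with $\RR^m$. A function $h\colon\RR^{d+1}\to\RR$ with compact zeroset and singularities in $\mcS$ gives a presentation $h\times\id$ on this chart.

\begin{lemma}\label{lem:null}
Let $d\geq1$. Suppose that $0$ is a regular value of $h$, and that $W=\{h\leq0\}$ is compact and connected with $\chi(W)=0$. Then the jet of $h\times\id$ is joined to the basepoint in $\Gamma_{\mcS_0}(N,\xi)$.
\end{lemma}

\begin{proof}
Since $\chi(W)=0$, Hopf's theorem gives a $1$-form $\alpha$ on $\RR^{d+1}$ which equals $dh$ near $\partial W$ and has no zeros on $W$. First deform the linear term $dh$ of the jet to $\alpha$ along a straight line. Nothing changes near the zero locus. Next add a growing constant to the value $h$, keeping the other terms fixed. The zero locus stays in $W\times0$, where the linear term is surjective, and it eventually becomes empty.
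\end{proof}

By Proposition \ref{prop:compare}, applied to $\mcS_0$, we obtain a map $f_W\in\mcC_{\mcS_0}$ with zeroset $\partial W$. It lies in the component corresponding to $h\times\id$, and its jet is joined to the basepoint in $\Gamma^Y_{\mcS_0}$.

\begin{proof}[Proof of Theorem \ref{thm:main}, (2)$\Rightarrow$(3)]
Suppose that $Q_i\notin\mcS$ for some $0\leq i\leq(d+1)/2$. The cobordisms $L$ of Lemma \ref{lem:generic} then have no critical points of index $i$ or $d+1-i$. So $L$ has no $i$-handles, whether it is built on $M_0$ or on $M_1$.

\smallskip\noindent\emph{Case 1: $d=0$.}
Every nonsmooth germ can be perturbed to $Q_0$, so $\mcS=\mcS_0$. Along the zero locus of a formal presentation, the linear term is an isomorphism from $TN$ to the pullback of $\xi$. It allows us to count zeros with signs, and the count is a concordance invariant. For a presentation, the count is the number of zeros. The formal presentation on the chart with value $(-x_1,x_2,\dots,x_n)$ and linear term the identity has count $-1$. Hence the map is not surjective on $\pi_0$.

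\smallskip
In Cases 2--4 we find $W$ as in Lemma \ref{lem:null} such that $f_W$ is not joined to the basepoint in $\mcC_\mcS$. The map is then not injective on $\pi_0$.

\smallskip\noindent\emph{Case 2: $d\geq1$ and $i=0$.}
A cobordism built on the empty manifold without $0$-handles is empty. Take $W=S^1\times D^d$.

\smallskip\noindent\emph{Case 3: $i\geq2$.}
Since there are no $i$-handles, $H_i(L,M_0)=0$ and $H_{i-1}(L,M_0)$ is torsion-free. So $H_{i-1}(M_0)\to H_{i-1}(L)$ is an isomorphism on torsion subgroups, and the same holds for $M_1$. It suffices to find $W$ with torsion in $H_{i-1}(\partial W)$.

Let $\mathrm{Kl}\subset\RR^4$ be a Klein bottle. If $i=2$, let $W$ be a closed tubular neighborhood of $\mathrm{Kl}$ in $\RR^{d+1}$. If $i>2$, use $\mathrm{Kl}\times S^{i-2}\subset\RR^{i+2}\subset\RR^{d+1}$ instead. These inclusions exist because $i+2\leq2i\leq d+1$. Then $\chi(W)=0$ and $H_{i-1}(W)$ has $2$-torsion. By the Mayer--Vietoris sequence of $S^{d+1}$, the group $H_{i-1}(W)$ is a summand of $H_{i-1}(\partial W)$.

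\smallskip\noindent\emph{Case 4: $i=1$ and $d=2$.}
There are no handles of index $1$ or $2$, so $H_1(M_0)\cong H_1(L)\cong H_1(M_1)$. Take $W=S^1\times D^2$.

\smallskip\noindent\emph{Case 5: the remaining classes.}
Now $Q_1\simeq Q_d$ is the only missing Morse singularity, and $d$ is odd or at least $4$. We show that the map is not surjective on $\pi_1$, using an intersection number.

Let $\mcR_2\subset J^2(N,Y)$ be the image of $\mcR$, which is open. Let $\Sigma\subset\mcR_2$ be the submanifold of Morse jets with definite Hessian. It has codimension $n+1$.

A jet with $\dim C=1$ and a degenerate semidefinite Hessian is a limit of Morse jets of type $Q_1$, so it is not in $\mcR_2$. Therefore every point of $\overline\Sigma\setminus\Sigma$ in $\mcR_2$ has $\dim C\geq2$. This locus has codimension greater than $n+2$, so it is avoided by generic paths of sections and by generic homotopies of such paths.

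Along $\Sigma$, orient the line $C$ so that the Hessian is positive. The normal bundle of $\Sigma$ is an extension of $\nu$ by $\Hom(K,C)$. The exact sequence $0\to K\to TN\to\nu\to C\to0$ gives
\[\det\nu\otimes\det\Hom(K,C)\cong\det TN\otimes(\det K)^{\otimes-2}\otimes C^{\otimes(d+2)}.\]
Thus orientations of this normal bundle correspond canonically to orientations of $TN$. We obtain an intersection number $w\in\ZZ$ with $\Sigma$, defined for loops in $\Gamma^Y_\mcS$ and for paths with endpoints in $\Gamma^Y_{\mcS_0}$. It is homotopy invariant and additive, and it vanishes on paths in $\Gamma^Y_{\mcS_0}$.

Consider the jet of a generic path $F$ as in Lemma \ref{lem:generic}, at a point where it meets $\Sigma$. Its derivative normal to $\Sigma$ is block triangular. The diagonal blocks are the component of $\partial_tF$ in $C$, the isomorphism $TN/K\to\ker(\nu\to C)$ given by the linear part, and the positive Hessian $K\to\Hom(K,C)$. Up to a universal sign, which we normalize, the point therefore contributes $+1$ if a sphere is born and $-1$ if a sphere dies.

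The other critical points have index between $2$ and $d-1$, so they do not change the number of components. It follows that
\[w(j^\infty F)=b_0(M_1)-b_0(M_0).\]
In particular, $w$ vanishes on every loop coming from $\mcC_\mcS$.

It remains to find $W$ as in Lemma \ref{lem:null} such that $f_W$ \emph{is} joined to the basepoint in $\mcC_\mcS$. We can then go out along that path and return along the path in $\Gamma^Y_{\mcS_0}$. The resulting loop has $w=b_0(\partial W)\neq0$.

For $d$ odd, use $h_t(x)=(|x|^2-t)(|x|^2-t-1)$ with $-2\leq t\leq1$. The zeroset is empty at $t=-2$, and its only singularities are of type $Q_0$. At $t=1$ we have $W\cong S^d\times[0,1]$, so $\chi(W)=0$.

For $d\geq4$ even, take a small $\epsilon>0$ and put
\[h(x,y)=(|x|^2-1)^2+y^2+\epsilon x_1-\tfrac12,\qquad (x,y)\in\RR^d\times\RR.\]
Then $W\cong S^{d-1}\times D^2$, so $\chi(W)=0$. The function $h$ has exactly two critical points in $W$. They are nondegenerate, of indices $0$ and $d-1$. Both $Q_0$ and $Q_{d-1}$ lie in $\mcS$, so the functions $h+t$ for $0\leq t\leq1$ give the required path.
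\end{proof}

\subsection{Derived cobordism}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
(1) If $\mcS$ is Morse-complete, apply Proposition \ref{prop:forget} and Theorem \ref{thm:main}. Otherwise, use the examples in Cases 1--5. The stabilization of each is an example of the same form in the next dimension, so the failure persists in the homotopy colimit.

(2) For $d<0$, both sets have one element, by (1) and the connectivity of the spectra. Let $d\geq0$, and suppose that $\mcS$ is Morse-complete. By \eqref{eqn:codim}, the complement of $J_\mcS(n,\xi_n)$ in the bundle of all jets with value $0$ lies over a finite union of submanifolds of $2$-jets of codimension at least $d+2$. The Thom spectrum shifts dimensions by $-d$. Hence the cofiber of $M\mcS\wedge T_+\to\Sigma^{-d}MO\wedge T_+$ is $1$-connected, and the map is bijective on $\pi_0$. Now use (1).

Conversely, suppose that $\mcS$ is not Morse-complete. By Propositions \ref{prop:compare} and \ref{prop:forget}, smooth manifolds with the same class in $\Omega_d^\mcS(T)$ are joined by a cobordism $L$ over $T$ as in Lemma \ref{lem:generic}.

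In Case 1 the number of points is invariant, although two points bound. In Cases 2--4 the manifold $\partial W$ bounds, but it is not equivalent to the empty manifold. In Case 5 take $T=S^d$ and the fold map $S^d\amalg S^d\to S^d$, which bounds a cylinder. In a null-cobordism without $1$-handles the two spheres would lie in different components. Each component would be a null-cobordism of the identity of $S^d$, which is impossible.

(3) The class $\mcS_k$ is nonempty and Morse-complete. The space $J_{\mcS_k}(n,\xi_n)$ deformation retracts to the open subset of $\Hom(\RR^n,\xi_n)$ consisting of maps with cokernel of dimension at most $k$.

For large $n$, the complement of this subset has a nonempty top stratum of codimension $c=(k+1)(d+k+1)$. Its other strata have codimension at least $c+4$. So the pair is $(c-1)$-connected. By the Thom isomorphism, its mod $2$ homology in degree $c$ is $H_0$ of the top stratum. Stabilization is transverse to the strata, so the class of a point survives.

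The cofiber of $M\mcS_k\wedge T_+\to\Sigma^{-d}MO\wedge T_+$ is therefore $(c-d-1)$-connected and has nonzero homology in degree $c-d$. By the Hurewicz theorem it has nonzero $\pi_{c-d}$. Finally, $c-d-1=k(d+k+2)$.
\end{proof}

\section{Proofs of technical results}\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:jets}]
We adapt the special curve lemma of \cite{KM}. Let $(Z(f),0)\in\mcS$, with $f$ defined on all of $\RR^n$. Suppose that there are germs $g_k$ vanishing at $0$, with $(Z(g_k),0)\notin\mcS$, whose $\infty$-jets converge to that of $f$. It suffices to derive a contradiction.

Let $\rho$ be a compactly supported function equal to $1$ near $0$. Given $r$, write $g_k-f=P_k+R_k$, where $P_k$ is the Taylor polynomial of degree $r$. The function $\rho(x)P_k(x)+\rho(x/\delta)R_k(x)$ has the same germ as $g_k-f$. Its $C^r$-norm is arbitrarily small if first $k$ is large and then $\delta$ is small. After passing to a subsequence, we may thus represent $g_k-f$ by a map $h_k$ with $\|h_k\|_{C^k}\leq2^{-k^2}$.

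Choose a smooth $\beta$ supported in $(\frac34,\frac32)$ with $\beta(1)=1$. The series
\[F_t=f+\sum_k\beta(2^kt)\,h_k\]
converges with all derivatives in $(t,x)$. We have $F_0=f$, and $F_{2^{-k}}$ has the germ $g_k$. The family $Z(F)\to\RR$ contradicts the openness of $\mcS$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:thom}]
The space $\TT_\mcS(n,\xi)$ is covered by two open sets, $A_0$ and the complement of $A^0_0$. The second is contractible: the homotopy which is the identity for $t<1$ and constant at $\infty$ for $t=1$ is continuous. So $\TT_\mcS(n,\xi)$ is the homotopy cofiber of $A_0\setminus A_0^0\to A_0$. This cofiber is unchanged if we replace $A_0$ by an open neighborhood of $A_0^0$.

Choose a connection on $\xi$. Parallel transport along the images of rays identifies a jet $(\RR^n,0)\to\xi$ with a triple $(\gamma,v,h)$. Here $\gamma$ is a jet of a map to $G$, $v\in\xi_{\gamma(0)}$, and $h$ is a jet $(\RR^n,0)\to(\xi_{\gamma(0)},0)$. The triple is admissible if and only if $v\neq0$ or $h\in J_\mcS(n,\xi)$.

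The triples with $h\in J_\mcS(n,\xi)$ form an open neighborhood of $A_0^0$. Contracting $\gamma$ to a constant retracts this neighborhood onto the total space of $\xi$ over $J_\mcS(n,\xi)$. The deformation preserves the zero locus and its complement. Comparison with the corresponding open cover of the Thom space proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:model}]
Imbed the total space of $\xi$ in $\RR^q$, with open tubular neighborhood $\pi_0\colon V_0\to\xi$. Choose a metric on $\xi$ and put $\rho=|\pi_0|^2$. Define open subsets of $\RR^{q+1}$ by
\[V=\{(y,t)\in V_0\times\RR\mid t>1-\rho(y)\},\qquad H=\RR^q\times(-\infty,0),\qquad Y=V\cup H.\]
Then $V\cong V_0\times\RR$ is a vector bundle over $\xi$, and $V\neq Y$. The set $Y_0=\{\rho=0,\ t>1\}$ is closed in $V$ and disjoint from $H$, so it is closed in $Y$.

The sets $V\cap H$ and $V\setminus Y_0$ project by homotopy equivalences to $\{v\in\xi:|v|>1\}$ and $\{v\in\xi:|v|>0\}$. So $V\cap H\to V\setminus Y_0$ is a homotopy equivalence, and $Y\setminus Y_0\simeq H$ is contractible.
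\end{proof}

The two propositions rest on the following criterion. A \emph{lift} of an element always includes an equivalence between its image and that element.

\begin{lemma}\label{lem:lift}
Let $F_1\to F_2\to\cdots\to F$ be maps of sheaves. Suppose that, for every closed manifold $P$ and every $x\in F(P)$,
\begin{itemize}
\item[(i)] $x$ lifts to some $F_n(P)$, and
\item[(ii)] after increasing $n$, any two lifts of $x$ are the ends of a lift of the pullback of $x$ to $P\times\RR$.
\end{itemize}
Then $\hocolim_nBF_n\to BF$ is a weak equivalence.
\end{lemma}

\begin{proof}
As a presheaf on Euclidean spaces, $F$ is a colimit of representables. Colimits of presheaves are stable under pullback, and $B$ preserves them. So it suffices to show that $\hocolim_nBH_n$ is contractible for each $x\colon\RR^a\to F$, where $H_n=F_n\times_F\RR^a$. It is nonempty by (i).

A map $S^k\to BH_n$ is represented by a smooth map $u\colon S^k\to\RR^a$ with a lift of $u^*x$. Extend $u$ smoothly over $S^{k+1}$, and use (i) to lift the pullback of $x$ there. By (ii), the given map is eventually homotopic to the restriction of this lift to the equator. It is therefore null-homotopic.
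\end{proof}

Next we linearize the problem of presenting an imbedding $\mcX\to M$ of codimension $m$ as a zeroset. Let $E$ be a vector bundle of rank $m$ on a neighborhood of $X$. A point $\sigma$ in the space of sections of $\mcI\otimes_\mcO E$ consists of a germ $s$ along $X$ of a section of $E$, and a null-homotopy of the image of $s$ in $\mcO_\mcX\otimes E$. By (D1), such a null-homotopy is a morphism $\alpha\colon\mcX\to Z(s)$ over $M$.

The image of $\sigma$ in the sections of $\nu^\vee\otimes E$ is a bundle map $\bar\sigma\colon\nu\to E|_X$, which we call its \emph{symbol}. If $\alpha$ is an equivalence, then $\bar\sigma$ is the canonical identification of the normal bundle of a zeroset.

\begin{lemma}\label{lem:symbol}
If $\bar\sigma$ is an isomorphism, then $\alpha$ is an equivalence onto the zeroset of $s$ in some neighborhood of $X$. If $X$ is compact, every smooth bundle map $\nu\to E|_X$ is a symbol.
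\end{lemma}

\begin{proof}
Near a point $x\in X$, write $\mcX=Z(f)$ and trivialize $E$. The generators $e=(e_1,\dots,e_m)$ of $\pi_0\mcI$ represent the pair $(f,\id)$. Near $x$, the section $\sigma$ is homotopic to $ae$ for some matrix $a$ of smooth functions. This means that $s=af$, and that $\alpha$ is homotopic to the morphism $Z(f)\to Z(af)$ induced by $a$. The symbol at $x$ is $a(x)$. If it is invertible, then $a$ is a bundle automorphism near $x$, and $\alpha$ is an equivalence there. The first assertion follows.

The same description shows that a bundle map is locally a symbol. Choose sections $\sigma_l$ with the given symbol on the members of a finite open cover of $X$, and a subordinate smooth partition of unity $\rho_l$. The section $\rho_l\sigma_l$ is null-homotopic off the support of $\rho_l$, so it extends by zero to $X$. The sum of these extensions has the required symbol.
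\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Consider first $\Gamma^Y_\mcS\to\Gamma_\mcS$. A fiber of $\mcR\to N$ is covered by two open sets: the jets with value in $V$, and the jets with value outside $Y_0$. The second is contractible. The first, and the intersection of the two, map to $A_0$ and $A_0\setminus A_0^0$ as bundles with contractible fibers.

By the proof of Lemma \ref{lem:thom}, the fiber of $\mcR$ therefore maps by a weak equivalence to $\TT_\mcS(n,\xi)$. The jet of $y_0$ maps to $\infty$. This gives a weak equivalence on compactly supported sections.

For the top row we apply Lemma \ref{lem:lift}, with a constant sequence, to $\mcP_\mcS\to\mcE_\mcS$ and to $\mcC_\mcS\to\mcE_\mcS$. Let $P$ be closed, put $M=P\times N$, and let $\mcX\to M$ be an element of $\mcE_\mcS(P)$. Then $X$ is compact. Any map presenting $\mcX$ automatically has admissible jets.

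\smallskip\noindent\emph{Lifts to $\mcP_\mcS$.}
Extend the map $X\to G$ in the $\xi$-structure to a smooth map $g$ on a neighborhood of $X$. To do so, imbed $G$ in a Euclidean space, patch local extensions, and retract onto $G$. By Lemma \ref{lem:symbol}, the isomorphism $\nu\cong g^*\xi|_X$ is the symbol of some $\sigma=(s,\alpha)$. After shrinking the neighborhood, $(g,s)$ and $\alpha$ form a lift. This proves (i).

Now let $(g_0,\sigma_0)$ and $(g_1,\sigma_1)$ be two lifts. Shrinking the domain is a concordance of lifts, so we may shrink freely. The maps $g_0$ and $g_1$ agree on $X$. On a small neighborhood $U$ they are thus joined by a smooth homotopy $g_t$, stationary on $X$ and independent of $t$ near $t\leq0$ and near $t\geq1$.

Parallel transport for a connection on $\xi$ identifies all the bundles $g_t^*\xi$. Over $X$ this identification is the identity, so $\sigma_0$ and $\sigma_1$ have the same symbol. Let $\lambda\colon\RR\to[0,1]$ be smooth, equal to $0$ near $t\leq0$ and to $1$ near $t\geq1$. For the imbedding $\mcX\times\RR\to M\times\RR$, the section
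\[(1-\lambda(t))\,\sigma_0+\lambda(t)\,\sigma_1\]
also has this symbol. By Lemma \ref{lem:symbol} and the compactness of $[0,1]$, it is a lift on $U\times\RR$ once $U$ is small enough. This proves (ii).

\smallskip\noindent\emph{Lifts to $\mcC_\mcS$.}
A presentation $U\to\xi$ lifts to $f\colon U\to V$, because $V\to\xi$ is a vector bundle. Choose a compact neighborhood $\Delta\subset U$ of $X$. Since $Y\setminus Y_0$ is a contractible manifold, $f|_{\Delta\setminus X}$ extends to a map $M\setminus X\to Y\setminus Y_0$ which equals $y_0$ outside a compact set. We may choose the extension to be smooth. Together with $f|_\Delta$ it gives a lift, proving (i).

Given two lifts $f_0,f_1\colon M\to Y$, take the concordance $U\times\RR\to\xi$ between $\pi f_0$ and $\pi f_1$ constructed above. Using a partition of unity, lift it to $V$ so that it agrees with $f_0$ near $t\leq0$ and with $f_1$ near $t\geq1$. Extend it from $\Delta\times\RR$ as in the last paragraph, prescribing also the values $f_0$ for $t\leq0$ and $f_1$ for $t\geq1$. This proves (ii).
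\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:forget}]
We check the conditions of Lemma \ref{lem:lift}. Note first that if $a\colon\mcX\to M$ is an imbedding and $b\colon\mcX\to M'$ is any morphism to a manifold, then $(a,b)$ is an imbedding. Indeed, by (D1) and (D2), $b$ extends locally to $M$. So $(a,b)$ is locally the composite of $a$ with the graph of a smooth map.

Let $\mcX\to P$ be an element of $\mcM_\mcS(T)(P)$ with $P$ closed. By (D3) and the preceding remark, $\mcX$ imbeds in some $P\times\RR^n$ over $P$. Its normal bundle is a summand of a trivial bundle. After increasing $n$, it therefore admits a smooth fiberwise injection into $\RR^{2n-2d}$. Together with the map to $T$, this is a $\xi_n$-structure. This proves (i).

Let $a_0,a_1\colon\mcX\to\RR^n$ be the Euclidean components of two such imbeddings. In $\RR^{2n}$, follow the path $(\cos\theta\cdot a_0,\sin\theta\cdot a_1)$ by the path $(\sin\theta\cdot a_1,\cos\theta\cdot a_1)$, with $0\leq\theta\leq\pi/2$ in each. Reparametrize so that the result is smooth and constant near the ends. At every time one of the two components is a nonzero multiple of $a_0$ or $a_1$. By the first paragraph we obtain an imbedding $\mcX\times\RR\to P\times\RR\times\RR^{2n}$.

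It remains to extend the two fiberwise injections of normal bundles across the middle. The normal bundle extends to a neighborhood of $X\times[0,1]$ of some fixed dimension, and the relevant Stiefel manifolds become arbitrarily highly connected under stabilization. So the extension exists after increasing $n$, proving (ii).
\end{proof}

\section{Relationship to similar work}\label{sec:related}

\subsection{Derived manifolds}

Spivak \cite{Sp} shows that a compact derived manifold is the zeroset of a section of a vector bundle. Related results on global charts are due to Joyce \cite{Jo} and Borisov \cite{Bo}. Proposition \ref{prop:compare} is a parametrized form of this fact, and includes the uniqueness of the chart. Joyce proves Spivak's isomorphism for d-manifolds, and Pardon \cite{Pa} identifies the bordism of derived orbifolds. We do not treat orbifolds.

Blakey and Keenan \cite{BK} lift the Pontrjagin--Thom isomorphism to an equivalence of $E_\infty$-ring spectra, using derived manifolds to organize correspondences. In our terms their theorem concerns the stable case with no restriction on singularities. We claim no novelty for that case of Theorem \ref{thm:stable}(1), and we do not address multiplicative coherence. Our theorems add the unstable statement in every ambient manifold, and the exact range of singularities for which the stable and unstable statements hold.

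\subsection{Cobordism of singular maps}

A generic family of derived manifolds over $P$ is a proper map from a smooth manifold to $P$. Cobordism groups of such maps with prescribed singularities were identified with homotopy classes of maps to infinite loop spaces by Ando \cite{An}, Sadykov \cite{Sa1,Sa2} and Sz\H{u}cs \cite{Sz}. In the case corresponding to $d\geq0$, Ando and Sadykov assume that fold singularities are allowed. The positive half of Theorem \ref{thm:stable}(1) is the counterpart of their results for moduli of derived manifolds.

It was also known that restricting the indices of folds changes cobordism groups; see Saeki \cite{Sae} for definite folds. To our knowledge, it had not been shown that the Pontrjagin--Thom map fails for every open class which omits a Morse singularity.

\subsection{Spaces of manifolds and $h$-principles}

The condition \eqref{eqn:codim} is that of Vassiliev \cite{Va}, whose theorem gives a homology equivalence. Madsen and Weiss \cite[Section 4]{MW} applied it to families of functions with Morse singularities on their zerosets, and our use of an $h$-principle follows their idea.

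Kupers \cite[Corollary C]{Ku} obtains a weak equivalence for relations invariant under all diffeomorphisms of the target. Our relation is not invariant in this sense, since it singles out $Y_0$. For this reason we verified his condition (W) directly, using cylinders transverse to $Y_0$.

For smooth submanifolds, scanning is an equivalence in open manifolds \cite{RW}, and it computes the classifying space of the cobordism category \cite{GMTW}. Theorem \ref{thm:main} shows what must be added to the smooth manifolds to obtain an equivalence for compact submanifolds: all of the Morse singularities, and nothing else.

\end{document}
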